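\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}
\def\Sp{\mathbb S}
\def\D{\Delta}
\def\dD{\mathcal D}
\def\a{\alpha}
\def\g{\gamma}
\def\e{\varepsilon}
\def\p{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\Cc{C_c^\infty(\R^n\backslash\{0\})}

\begin{document}
\title{Higher order Hardy-Rellich identities in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish weighted Hardy-Rellich identities in $L^p$, $1<p<\infty$, between any two of the operators $\D^m$ and $\nabla\D^m$ in $\R^n$. They give sharp inequalities for non-radial functions with the full gradient $\nabla\D^m u$ on the lower order side, a case previously understood for $p=2$. When both orders are odd, the best constant in high dimensions is the radial one for every $p$. When the higher order is even and the lower one is odd, the answer depends on $p$. In particular, the inequality
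$\|\D u\|_{L^p}\ge \frac{n(p-1)}p\big\||x|^{-1}\nabla u\big\|_{L^p}$
holds for $1<p\le2$, $n\ge4p$, and for $2<p\le 2.94$ in high dimensions, but it is false in every dimension $n\ge2$ when $p\ge4$.
\end{abstract}

\maketitle
\noindent{\small{\bf 2020 MSC:} {\sl 26D10, 26D15, 35A23}}

\noindent{\small{\bf Keywords:} {\sl $L^p$ Hardy-Rellich identities, polyharmonic operators, best constants, symmetry breaking}}

\section{Introduction}
Let $n\ge2$, $1<p<\infty$, $\a\in\R$ and $r=|x|$. All functions below are real valued, and we write
$$\|f\|_{p,\a}^p:=\int_{\R^n}\frac{|f|^p}{r^\a}dx.$$
The weighted Hardy inequality
$$\|\nabla u\|_{p,\a}\ge\Big|\frac{n-\a}p-1\Big|\,\|u\|_{p,\a+p},\quad\forall\;u\in\Cc,$$
is the model for many dilation invariant estimates. Its best constant is the same as for radial functions, and it follows from an identity with a nonnegative remainder.

\smallskip
To formulate the higher order problem, let $\dD_{2m}=\D^m$ and $\dD_{2m+1}=\nabla\D^m$. For integers $k>\ell\ge0$, let $C_{k,\ell}=C_{k,\ell}(n,p,\a)$ be the largest constant $C$ such that
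\begin{equation}\label{main}
\|\dD_ku\|_{p,\a}\ge C\|\dD_\ell u\|_{p,\a+(k-\ell)p},\quad\forall\;u\in\Cc.
\end{equation}
For $0\le j\le k$, we set
\begin{equation}\label{tau}
\tau_j=\frac{n-\a}p-(k-j),\qquad
\kappa_j=\begin{cases}\tau_j&\mbox{if $j$ is even},\\ n-1-\tau_j&\mbox{if $j$ is odd},\end{cases}
\qquad K_{k,\ell}=\prod_{j=\ell}^{k-1}|\kappa_j|,
\end{equation}
an empty product being $1$. Musina \cite{Mu} proved that $K_{k,\ell}$ is the best constant in \eqref{main} among radial functions.

\smallskip
The case $p=2$ is well developed. Machihara-Ozawa-Wadade \cite{MOW} derived Rellich's inequality from identities. Huang-Ye \cite[Theorems 1.1--1.2]{HY} obtained weighted identities for all powers of the radial Laplacian and of $\D$. Their expansion of $\|\D^mu\|_{2,\a}^2$ has nonnegative remainders for $-n<\a<n-4m$, and gives $C_{2m,0}=K_{2m,0}$ there. Allan-Gesztesy-Pang \cite{AGP} recently developed $L^2$ identities which also cover odd orders and intermediate derivatives. By Tertikas-Zographopoulos \cite{TZ} and Beckner \cite{B}, the inequality
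\begin{equation}\label{HRp}
\int_{\R^n}|\D u|^pdx\ge\Big(\frac{n(p-1)}p\Big)^p\int_{\R^n}\frac{|\nabla u|^p}{|x|^p}dx,\quad\forall\;u\in\Cc,
\end{equation}
which says that $C_{2,1}=K_{2,1}$ for $\a=0$, holds with $p=2$ exactly when $n\ge5$.

\smallskip
For $p\ne2$, Plancherel's theorem is no longer available. When $\ell$ is even, the sharp constants follow in a range of weights from the work of Davies-Hinz \cite{DH} and Mitidieri \cite{Mi}; see also Metafune-Sobajima-Spina \cite{MSS}. The underlying second order identity is given by Shaimerdenov-Yessirkegenov-Zhangirbayev \cite{SYZ}; see also \cite{DA}. Nguyen \cite{Ng} proved higher order $L^p$ identities for radial operators. The general non-radial problem was recorded as open in \cite{Mu}, and we know of no determination of a nonzero $C_{k,\ell}$ with $\ell$ odd and $p\neq2$. This case is the stronger one: if $C_{k,\ell}=K_{k,\ell}$ with $\ell$ odd, then Hardy's inequality gives $C_{k,\ell-1}=K_{k,\ell-1}$.

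\medskip
This leads to the following question. Do the polyharmonic identities extend to all $p$ and all pairs $(k,\ell)$, so that $C_{k,\ell}=K_{k,\ell}$ at least in high dimensions?

\medskip
We begin with the positive part of the answer. For $a\in\R$, we always put $b=n-2-a$. We say that $a$ satisfies (A) if
\begin{equation*}
p(a^2+3a-b)\ge(a-p+2)^2.\tag{A}
\end{equation*}
We say that $a$ satisfies (B) if one of the following conditions holds:
\begin{align*}
&p\le2,\quad b\le2(p-1)a;\tag{B1}\\
&p\ge2,\quad 2ab-b^2+(n-2)\theta\ge\frac{\big(2(p-2)b-p\theta a\big)^2}{4p\theta}\;\;\mbox{for some }0<\theta\le\frac{4(p-1)}{p^2}.\tag{B2}
\end{align*}

\begin{thm}\label{thm1}
Let $n\ge2$, $1<p<\infty$, $k>\ell\ge0$, and let $\a\in\R$ be such that $\kappa_j>0$ for $\ell\le j<k$. If $\ell$ is odd, assume that $\tau_j-1$ satisfies {\rm(A)} for every odd $j\in[\ell,k-2]$, and that $\tau_{k-1}-1$ satisfies {\rm(B)} in case $k$ is even. Then for any $u\in\Cc$,
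\begin{equation}\label{identity}
\|\dD_ku\|_{p,\a}^p=K_{k,\ell}^p\|\dD_\ell u\|_{p,\a+(k-\ell)p}^p+\sum_{\substack{\ell\le j<k\\ j-\ell\ {\rm even}}}K_{k,j+2}^p\,\mathcal E_j(u),
\end{equation}
where
$$\mathcal E_j(u)=\begin{cases}
\mathcal R_{\tau_j}(\dD_ju)&j\mbox{ even},\ j\le k-2,\\
\mathcal H_{\tau_j}(\dD_ju)&j\mbox{ even},\ j=k-1,\\
\mathcal T_{\tau_j-1}(\dD_{j-1}u)&j\mbox{ odd},\ j\le k-2,\\
\mathcal S_{\tau_j-1}(\dD_{j-1}u)&j\mbox{ odd},\ j=k-1.
\end{cases}$$
The functionals $\mathcal H,\mathcal R,\mathcal T,\mathcal S$ are explicit integrals of nonnegative functions, given in \eqref{H}, \eqref{R}, \eqref{T}, \eqref{S1} and \eqref{S2}. Moreover, $C_{k,\ell}=K_{k,\ell}$.
\end{thm}

For $p=2$, $k=2m$ and $\ell=0$, the hypothesis reads $-n<\a<n-4m$, and we recover the constant and the range of \cite{HY}. For even $\ell$, \eqref{identity} is an iteration of known identities, included for completeness. The new case is that of odd $\ell$ and $p\ne2$.

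\smallskip
Some restriction on $p$ is unavoidable when $k$ is even and $\ell$ is odd. Let $p_*\approx2.947$ be the root in $(2,3)$ of $p(p-2)=2\sqrt{p-1}$.

\begin{thm}\label{thm2}
Let $n\ge2$.
\begin{itemize}
\item[(i)] If $1<p\le2$ and $n\ge4p$, then \eqref{HRp} holds and its constant is optimal.
\item[(ii)] The same is true if $p\ge2$ and
\begin{equation}\label{quad}
\big[4(p-1)-p^2(p-2)^2\big]n^2\ge8p(p+2)\big[(p-2)n+2\big].
\end{equation}
For $2\le p<p_*$, this covers all large $n$.
\item[(iii)] If $p\ge4$, then \eqref{HRp} is false for every $n\ge2$.
\end{itemize}
\end{thm}

In higher order, the parity of $k$ decides whether this phenomenon occurs.

\begin{thm}\label{thm3}
Let $\a=0$, let $\ell$ be odd, $k>\ell$, and put $n_0=p(p+2k-2\ell+2)$.
\begin{itemize}
\item[(i)] If $k$ is odd, then $C_{k,\ell}=K_{k,\ell}$ for all $1<p<\infty$ and $n\ge n_0$.
\item[(ii)] If $k$ is even and $n\ge n_0$, then $C_{k,\ell}=K_{k,\ell}$ provided that $p\le2$, or that $p\ge2$ and \eqref{quad} holds.
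\item[(iii)] If $k$ is even and $p>2(k-\ell+1)$, then $C_{k,\ell}<K_{k,\ell}$ for all large $n$.
\end{itemize}
\end{thm}

For even $\ell$ and $\a=0$, Theorem \ref{thm1} applies as soon as $n>(k-\ell)p$. So the question above has the following answer.

\begin{cor}
Fix $k>\ell\ge0$ and $\a=0$. The statement ``for every $p\in(1,\infty)$, $C_{k,\ell}=K_{k,\ell}$ in all sufficiently high dimensions'' is true if $\ell$ is even or $k$ is odd, and false otherwise.
\end{cor}

\begin{rem}
We do not obtain the exact set of $(n,p)$ for which \eqref{HRp} holds. The exponents $p_*\le p<4$ in high dimensions are left open. So are some low dimensions for $p<p_*$, for instance $5\le n<4p$ when $p<2$. Conditions (A) and (B) are only sufficient, although (B1) is optimal up to an error in $\a$ which is bounded independently of $n$ (see \S\ref{sect-range}). We do not compute $C_{k,\ell}$ when it is smaller than $K_{k,\ell}$.
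\end{rem}

Section 2 collects the integration by parts formulae that we need. The identities and the positive results are proved in section 3, and the negative results in section 4. Section 5 contains applications to the range of weights and to gradient fields.

\section{Preliminaries}
Let $e=x/r$, $d\mu=r^{-n}dx$, and
$$[f]_\tau^p:=\int_{\R^n}|r^\tau f|^pd\mu,\quad\mbox{so that}\quad\|f\|_{p,\a+(k-j)p}=[f]_{\tau_j}.$$
We often use the fact that
\begin{equation}\label{null}
\int r\p_r\varphi\,d\mu=0,\quad\forall\;\varphi\in C_c^1(\R^n\backslash\{0\}).
\end{equation}
The derivative of a smooth map $w$ vanishes a.e.\ on $\{w=0\}$, and expressions containing $|w|^{p-2}$ are taken to be zero on that set. Define
\begin{align*}
R_p(X,Y)&=|X|^p-|Y|^p-p|Y|^{p-2}Y\cdot(X-Y),\\
S_p(X,Y)&=|X|^p-|Y|^p-\tfrac p2|Y|^{p-2}\big(|X|^2-|Y|^2\big),\qquad Y\neq0,
\end{align*}
with $R_p(X,0)=|X|^p$ and $S_p(0,0)=0$. By convexity, $R_p\ge0$. By convexity or concavity of $t\mapsto t^{p/2}$, we have $S_p\ge0$ for $p\ge2$ and $S_p\le0$ for $p\le2$.

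\smallskip
The first lemma is a weighted, vector valued form of a known formula, see \cite{MS}.

\begin{lem}\label{lem1}
Let $U\in C_c^\infty(\R^n\backslash\{0\},\R^N)$, $\tau\in\R$ and $w=r^\tau U$. Then $|w|^{p-2}|\nabla w|^2$ is integrable, and
\begin{equation}\label{ibp}
\begin{split}
-\int r^{\tau+2}\D U\cdot|w|^{p-2}w\,d\mu&=\tau(n-2-\tau)\int|w|^pd\mu\\
&\quad+\int r^2|w|^{p-2}\Big(|\nabla w|^2+(p-2)\big|\nabla|w|\big|^2\Big)d\mu.
\end{split}
\end{equation}
\end{lem}

\noindent{\sl Proof.} We have
$$r^{\tau+2-n}\D U={\rm div}(r^{2-n}\nabla w)+(n-2-2\tau)r^{1-n}\p_rw-\tau(n-2-\tau)r^{-n}w.$$
Multiply by $-w_\e^{p-2}w$, where $w_\e=(|w|^2+\e)^{1/2}$, and integrate. The middle term gives zero by \eqref{null} with $\varphi=w_\e^p-\e^{p/2}$. The first term gives
$$\int r^2w_\e^{p-2}\big(|\nabla w|^2+(p-2)|\nabla w_\e|^2\big)d\mu\ge\min(1,p-1)\int r^2w_\e^{p-2}|\nabla w|^2d\mu.$$
The other terms converge as $\e\to0$, so Fatou's lemma yields the integrability. Then \eqref{ibp} follows by dominated convergence. \qed

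\medskip
We shall apply this to gradients. Fix $a\in\R$, $v\in\Cc$, and put $w=r^{a+1}\nabla v$. On $\{w\ne0\}$, let
$$\nu=\frac w{|w|},\quad c=\nu\cdot e,\quad\xi=e-c\nu,\quad H=\frac{r\nabla^2v}{|\nabla v|},\quad\delta={\rm tr}\,H,\quad\sigma=\delta-bc.$$
Thus $|\xi|^2=1-c^2$, and
\begin{equation}\label{dw}
r\p_iw_j=|w|\big(H_{ij}+(a+1)e_i\nu_j\big),\qquad G:=\frac{r\nabla|w|}{|w|}=H\nu+(a+1)e.
\end{equation}
With the projection $\Pi=I-\nu\otimes\nu$, set
$$g=G\cdot\nu,\qquad h=\Pi G,\qquad M=\Pi(H-cI)\Pi.$$
The quantities $\xi,\sigma,g,h,M$ all vanish for $v=r^{-a}$, $a\neq 0$. Finally, write
$$\la\varphi\ra:=\int_{\{w\ne0\}}\varphi\,|w|^pd\mu.$$
By Lemma \ref{lem1}, this is finite whenever $|\varphi|\le C(1+|H|^2)$. Since $\nabla^2v=0$ a.e.\ on $\{w=0\}$, we have $[\nabla v]_{a+1}^p=\la1\ra$ and $[\D v]_{a+2}^p=\la|\delta|^p\ra$.

\begin{lem}\label{lem2}
For any $p>1$ and $a\in\R$, we have
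\begin{equation}\label{two}
\la cg\ra=-\la h\cdot\xi\ra,\qquad\la c\sigma\ra=\big\la(p-2)h\cdot\xi+a|\xi|^2\big\ra,
\end{equation}
and
\begin{equation}\label{hess}
\begin{split}
\la|H|^2\ra&=\big((a+1)^2+n-1\big)\la1\ra\\
&\quad+\big\la g^2+2|h|^2+|M|^2-2(a-p+2)h\cdot\xi+(a^2+3a-b)|\xi|^2\big\ra.
\end{split}
\end{equation}
\end{lem}

\noindent{\sl Proof.} Taking $\varphi=|w|^p$ in \eqref{null} gives $\la G\cdot e\ra=0$. As $G\cdot e=cg+h\cdot\xi$, this is the first formula in \eqref{two}.

The field $X=r^{1-n}|w|^{p-2}(w\cdot e)w$ is $C^1$ with compact support, because it is homogeneous of degree $p>1$ in $w$. Its divergence vanishes where $w=0$. Elsewhere, \eqref{dw} gives
$$r\,{\rm div}\,w=|w|\big(\delta+(a+1)c\big),\qquad r\,\nu\cdot\nabla(w\cdot e)=|w|\big(G\cdot e-a|\xi|^2\big).$$
Therefore
\begin{align*}
r^n|w|^{-p}\,{\rm div}X&=(1-n)c^2+(p-2)cg+c\big(\delta+(a+1)c\big)+G\cdot e-a|\xi|^2\\
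&=c\sigma+(p-2)cg+G\cdot e-a|\xi|^2.
\end{align*}
Integrating, we get the second formula in \eqref{two}.

Next, $\nu\cdot H\nu=g-(a+1)c$, $\Pi H\nu=h-(a+1)\xi$ and ${\rm tr}\,M=\sigma-g$. Since $H$ is symmetric,
$$|H|^2=\big(g-(a+1)c\big)^2+2\big|h-(a+1)\xi\big|^2+|M|^2+2c(\sigma-g)+(n-1)c^2.$$
Expand the squares, and use \eqref{two}, $c^2=1-|\xi|^2$ and $n-1=a+b+1$. This gives \eqref{hess}. \qed

\section{$L^p$ Hardy-Rellich identities for polyharmonic operators}
Throughout this section, $v\in\Cc$ and $\phi=r^av$. We start with the known first and second order identities, see \cite{DA,SYZ}.

\begin{lem}\label{lem3}
If $a>0$, then $[\nabla v]_{a+1}^p=a^p[v]_a^p+\mathcal H_a(v)$, where
\begin{equation}\label{H}
\mathcal H_a(v)=\int R_p\big(r^{a+1}\nabla v,-a\phi e\big)d\mu.
\end{equation}
If $a,b>0$, then $[\D v]_{a+2}^p=(ab)^p[v]_a^p+\mathcal R_a(v)$, where
\begin{equation}\label{R}
\mathcal R_a(v)=\int\Big[R_p\big(-r^{a+2}\D v,ab\phi\big)+p(p-1)(ab)^{p-1}r^2|\phi|^{p-2}|\nabla\phi|^2\Big]d\mu.
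\end{equation}
\end{lem}

\noindent{\sl Proof.} Integrate the definition of $R_p$. In the first case, $r^{a+1}\nabla v=r\nabla\phi-a\phi e$, so the linear term vanishes by \eqref{null}. In the second case, the linear term is given by \eqref{ibp} with $U=v$ and $\tau=a$. \qed

\subsection{From $\nabla\D v$ to $\nabla v$}
The following identity lowers an odd order by two without passing through $\D v$. This is why it is useful for every $p$.

\begin{prop}\label{propT}
Let $\g=(a+2)b>0$. Then $[\nabla\D v]_{a+3}^p=\g^p[\nabla v]_{a+1}^p+\mathcal T_a(v)$, where
\begin{equation}\label{T}
\mathcal T_a(v)=\int R_p\big(-r^{a+3}\nabla\D v,\g w\big)d\mu+p\g^{p-1}\la Q\ra,
\end{equation}
$$Q=(p-1)g^2+|M|^2+p\Big|h-\frac{a-p+2}p\,\xi\Big|^2+\Big(a^2+3a-b-\frac{(a-p+2)^2}p\Big)|\xi|^2.$$
Under {\rm(A)}, $Q\ge0$.
\end{prop}

\noindent{\sl Proof.} For any $a\in\R$, let
$$J=-\int r^{a+3}\nabla\D v\cdot|w|^{p-2}w\,d\mu.$$
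By \eqref{dw}, $r^2|\nabla w|^2=|w|^2\big(|H|^2+2(a+1)G\cdot e-(a+1)^2\big)$. Apply \eqref{ibp} with $U=\nabla v$ and $\tau=a+1$. Since $\la G\cdot e\ra=0$,
$$J=\big\la|H|^2+(p-2)(g^2+|h|^2)+(a+1)(b-a-2)\big\ra.$$
Now insert \eqref{hess}, and note that $(a+1)^2+n-1+(a+1)(b-a-2)=(a+2)b$. We find
\begin{equation}\label{J}
J=(a+2)b\la1\ra+\la Q\ra.
\end{equation}
The result follows by integrating the definition of $R_p(-r^{a+3}\nabla\D v,\g w)$. \qed

\subsection{From $\D v$ to $\nabla v$}
For $p\le2$, we compare $|\nabla v|^p$ with $|v|^{p-2}|\nabla v|^2$, a device familiar from Littlewood-Paley theory \cite{St}. For $p\ge2$, we use a Bochner type formula with weight $|\nabla v|^{p-2}$.

\begin{prop}\label{propS}
Let $b>0$ and let $a$ satisfy {\rm(B)}. Then $[\D v]_{a+2}^p=b^p[\nabla v]_{a+1}^p+\mathcal S_a(v)$. Under {\rm(B1)},
\begin{equation}\label{S1}
\begin{split}
\mathcal S_a(v)&=\int\Big[R_p\big(-r^{a+2}\D v,ab\phi\big)-b^pS_p\big(r^{a+1}\nabla v,a\phi\big)\Big]d\mu\\
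&\quad+\frac p2a^{p-2}b^{p-1}\big(2(p-1)a-b\big)\int r^2|\phi|^{p-2}|\nabla\phi|^2d\mu.
\end{split}
\end{equation}
Under {\rm(B2)}, with $\beta=2(p-2)b-p\theta a$,
\begin{equation}\label{S2}
\mathcal S_a(v)=\Big\la S_p(\delta,b)+\frac p2b^{p-2}Q_\theta\Big\ra,
\end{equation}
\begin{align*}
Q_\theta&=\Big(1-\frac{p^2\theta}{4(p-1)}\Big)\sigma^2+(p-1)\theta\Big(g-\frac{p-2}{2(p-1)}\sigma\Big)^2+\theta|M|^2\\
&\quad+p\theta\Big|h+\frac\beta{2p\theta}\xi\Big|^2+\Big(2ab-b^2+(n-2)\theta-\frac{\beta^2}{4p\theta}\Big)|\xi|^2.
\end{align*}
In both cases, all the terms are nonnegative.
\end{prop}

\noindent{\sl Proof.} Assume (B1), so that $a>0$. We have $|r^{a+1}\nabla v|^2-a^2\phi^2=r^2|\nabla\phi|^2-2a\phi\,r\p_r\phi$. Integrating the definition of $S_p$ and using \eqref{null},
$$[\nabla v]_{a+1}^p=a^p[v]_a^p+\frac p2a^{p-2}\int r^2|\phi|^{p-2}|\nabla\phi|^2d\mu+\int S_p\big(r^{a+1}\nabla v,a\phi\big)d\mu.$$
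Multiply by $b^p$ and subtract from the second identity of Lemma \ref{lem3}. The terms in $[v]_a^p$ cancel, and \eqref{S1} remains.

\smallskip
Assume (B2). Now $|w|^{p-2}w$ is $C^1$, so we can evaluate $J$ by moving the gradient off $\D v$. By \eqref{dw},
$$J=\int\D v\;{\rm div}\big(r^{a+3-n}|w|^{p-2}w\big)dx=\big\la\delta^2+(p-2)g\delta+(a-b+2)c\delta\big\ra.$$
Substituting $\delta=\sigma+bc$ and using \eqref{two}, we get
\begin{align*}
J&=\big\la\sigma^2+(p-2)g\sigma+nc\sigma+(p-2)bcg+(a+2)bc^2\big\ra\\
&=(a+2)b\la1\ra+\big\la\sigma^2+(p-2)g\sigma+(p-2)(a+2)h\cdot\xi+(a^2+2a-2b)|\xi|^2\big\ra.
\end{align*}
Comparison with \eqref{J} gives
\begin{equation}\label{P}
\big\la(p-1)g^2-(p-2)g\sigma-\sigma^2+|M|^2+p|h|^2-pa\,h\cdot\xi+(n-2)|\xi|^2\big\ra=0.
\end{equation}
On the other hand, $\delta^2-b^2=\sigma^2+2bc\sigma-b^2|\xi|^2$, so \eqref{two} yields
$$\la\delta^2-b^2\ra=\big\la\sigma^2+2(p-2)b\,h\cdot\xi+(2ab-b^2)|\xi|^2\big\ra.$$
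Add $\theta$ times \eqref{P} and complete the squares in $g$ and $h$. This shows $\la\delta^2-b^2\ra=\la Q_\theta\ra$. Since $|\delta|^p-b^p=S_p(\delta,b)+\frac p2b^{p-2}(\delta^2-b^2)$, we obtain \eqref{S2}. \qed

\subsection{Proof of Theorem \ref{thm1}}
Put $X_j=[\dD_ju]_{\tau_j}^p$.

If $j$ is even, take $v=\dD_ju$ and $a=\tau_j$. Then $\kappa_j=a$ and $\kappa_{j+1}=b$, and we use Lemma \ref{lem3}. If $j$ is odd, take $v=\dD_{j-1}u$ and $a=\tau_j-1$. Then $\kappa_j=b$ and $\kappa_{j+1}=a+2$, and we use Propositions \ref{propT} and \ref{propS}. For $\ell\le j<k$ with $j-\ell$ even, this gives
$$X_{j+2}=(\kappa_j\kappa_{j+1})^pX_j+\mathcal E_j(u)\;\;\mbox{if }j\le k-2,\qquad X_k=\kappa_j^pX_j+\mathcal E_j(u)\;\;\mbox{if }j=k-1.$$
Multiplying by $K_{k,j+2}^p$ and summing over $j$, we arrive at \eqref{identity}. In particular $C_{k,\ell}\ge K_{k,\ell}$.

For the reverse inequality, let $t=\ln r$, $0\ne\eta\in C_c^\infty(\R)$ and $u=r^{-\tau_0}\eta(\e t)$. Then
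$$|r^{\tau_j}\dD_ju|=\Big|\prod_{i<j}\big(\p_t-(-1)^i\kappa_i\big)\big[\eta(\e t)\big]\Big|.$$
Let $s$ be the number of indices $i<\ell$ with $\kappa_i=0$. For $j=\ell$ and $j=k$, the leading term as $\e\to0$ is $\e^s|\eta^{(s)}(\e t)|$ times the product of the nonzero $|\kappa_i|$, $i<j$. Hence $X_k/X_\ell\to K_{k,\ell}^p$. \qed

\subsection{Proof of Theorems \ref{thm2} and \ref{thm3}, parts (i) and (ii)}
Here $\a=0$. Condition (B) concerns $a=\frac np-2$ and $b=\frac{n(p-1)}p>0$. For these values, the inequality in (B1) is $n\ge4p$. With $\theta=4(p-1)/p^2$, the left side minus the right side of (B2) equals
$$\frac{p-1}{4p^3}\Big\{4p\big[(3-p)n^2-4(p-1)n-8\big]-\big[(p^2-2p-2)n+4p\big]^2\Big\}.$$
This is nonnegative exactly when \eqref{quad} holds. The coefficient of $n^2$ in \eqref{quad} is positive for $2\le p<p_*$. So Theorem \ref{thm1} gives Theorem \ref{thm2}(i) and (ii).

Now let $n\ge n_0$, which implies $n\ge4p$ and $\kappa_j>0$ for $\ell\le j<k$. Condition (A) is needed for $a=\frac np-i$ with certain integers $3\le i\le k-\ell+1$. These satisfy $a\ge p+i$. Using $b=p(a+i)-2-a$, we find
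\begin{align*}
p(a^2+3a-b)-(a-p+2)^2&=a\big[(p-1)a+6p-4-p^2\big]-p^2i-p^2+6p-4\\
&\ge(p+i)\big[(p-1)i+5p-4\big]-p^2i-p^2+6p-4\\
&=(p-1)(i^2+4i)+4p^2+2p-4>0.
\end{align*}
Theorem \ref{thm3}(i) and (ii) follow from Theorem \ref{thm1}. \qed

\section{Failure of the radial constant}
We equip $\Sp^{n-1}$ with its rotation invariant probability measure. We write $\Lambda=-\D_{\Sp^{n-1}}$, and $\nabla_\Sp$ for the spherical gradient. For $\psi\in C^\infty(\Sp^{n-1})$,
\begin{equation}\label{hom}
-\D(r^{-a}\psi)=r^{-a-2}(ab+\Lambda)\psi,\qquad|\nabla(r^{-a}\psi)|^2=r^{-2a-2}\big(a^2\psi^2+|\nabla_\Sp\psi|^2\big).
\end{equation}
Let $u_0=r^{-\tau_0}\psi$. Testing \eqref{main} with $u_0\,\eta(\e\ln r)$ and letting $\e\to0$, we get
\begin{equation}\label{test}
\|\dD_ku_0\|_{L^p(\Sp^{n-1})}\ge C_{k,\ell}\|\dD_\ell u_0\|_{L^p(\Sp^{n-1})}.
\end{equation}

Our first obstruction is a second variation along a first spherical harmonic, as in Felli-Schneider \cite{FS}.

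\begin{lem}\label{lemlin}
Let $b\neq0$. If $[\D v]_{a+2}\ge|b|\,[\nabla v]_{a+1}$ for all $v\in\Cc$, then
\begin{equation}\label{lin}
b^2\le(p-1)(2ab+n-1).
\end{equation}
\end{lem}

\noindent{\sl Proof.} Let $Y=x_n/r$ and $s\in\R$. We claim that
$$\int_{\Sp^{n-1}}\big|b+s(ab+n-1)Y\big|^p\ge|b|^p\int_{\Sp^{n-1}}\big((1+saY)^2+s^2|\nabla_\Sp Y|^2\big)^{p/2}.$$
For $a\ne0$, this is \eqref{test} with $\psi=a^{-1}+sY$. For $a=0$, take $v=\e^{-1}\eta(\e\ln r)-s\eta'(\e\ln r)Y$ and let $\e\to0$.

Recall that $\int Y=0$ and $\int|\nabla_\Sp Y|^2=(n-1)\int Y^2$. Comparing the coefficients of $s^2$ gives $(p-1)(ab+n-1)^2\ge b^2\big((p-1)a^2+n-1\big)$, which is \eqref{lin}. \qed

\medskip
For fixed $p$ and $\a=0$, \eqref{lin} is satisfied in high dimensions. So we need a function which is far from radial, and we take one whose polyharmonic Laplacian jumps across a hyperplane. Let $f_0={\rm sgn}(x_n)$ on $\Sp^{n-1}$, and let $\rho$ be the spectral measure of $\Lambda$ associated with $f_0$. It is a probability measure on $(0,\infty)$. Set
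$$F(\g)=\int\frac\lambda{\g+\lambda}d\rho(\lambda).$$
The next computation is the Dirichlet-to-Neumann one behind the Hardy constant of $\sqrt{-\D}$, compare \cite{He}.

\begin{lem}\label{lemF}
There is a constant $c_n>0$ such that, whenever $a,b>0$ and $a+b=n-2$,
\begin{equation}\label{F}
F(ab)=c_n\,\frac{\Gamma\big(\frac{a+1}2\big)\Gamma\big(\frac{b+1}2\big)}{\Gamma\big(\frac a2+1\big)\Gamma\big(\frac b2+1\big)}.
\end{equation}
\end{lem}

\noindent{\sl Proof.} Let ${\bf e}_1,\dots,{\bf e}_n$ be the standard basis and $\g=ab$. The function
$$\Phi(x)=\int_0^\infty s^{b-1}|x+s{\bf e}_n|^{2-n}ds$$
is harmonic off the closed negative $x_n$-axis, axially symmetric, and homogeneous of degree $-a$. By \eqref{hom}, $V=\Phi/\Phi({\bf e}_1)$ solves $(\g+\Lambda)V=0$ on the upper hemisphere, with $V=1$ on the equator.

The odd extension $\psi$ of $1-V$ is $C^1$ and piecewise smooth, and it solves $(\g+\Lambda)\psi=\g f_0$. Hence $F(\g)=1-\int f_0\psi$, which is the mean of $V=-\g^{-1}\Lambda V$ over the upper hemisphere. By the divergence theorem, this mean is $-\p_{x_n}\Phi({\bf e}_1)/(\g\Phi({\bf e}_1))$ times a positive constant depending only on $n$. Finally, in terms of Euler's Beta function,
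$$\Phi({\bf e}_1)=\frac12B\Big(\frac a2,\frac b2\Big),\qquad-\p_{x_n}\Phi({\bf e}_1)=\frac{n-2}2B\Big(\frac{a+1}2,\frac{b+1}2\Big).$$
This proves \eqref{F}. \qed

\begin{lem}\label{lemN}
Let $\a=0$, $p\ge2$ and $n>kp$, with $k$ even and $\ell$ odd. Put $2m=k-\ell+1$, $a=\tau_{\ell-1}$, $\g=ab$, and
$$N_{j+1}=\frac{(-\g)^j}{j!}F^{(j)}(\g),\quad j\ge0.$$
If $C_{k,\ell}\ge K_{k,\ell}$, then
\begin{equation}\label{N}
\frac baN_{2m}\le N_1+N_2+\dots+N_{2m}.
\end{equation}
\end{lem}

\noindent{\sl Proof.} For $0\le i<k/2$ we have $0<\tau_{2i}<\frac{n-2}2$. So the numbers $\g_i=\tau_{2i}(n-2-\tau_{2i})$ are positive and increasing. With $i_0=\frac{\ell-1}2$, we have $\g_{i_0}=\g$ and $K_{k,\ell}=a^{-1}\prod_{i\ge i_0}\g_i$, a product with $m$ factors.

Given $f\in C^\infty(\Sp^{n-1})$, apply \eqref{test} to $u_0=r^{-\tau_0}\prod_{i\ge0}(\g_i+\Lambda)^{-1}f$. Bound the $L^p$ norm on the right from below by the $L^2$ norm. By \eqref{hom}, we obtain
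$$\|f\|_{L^p(\Sp^{n-1})}^2\ge\int_{\Sp^{n-1}}f\,\Big(1+\frac\Lambda{a^2}\Big)\prod_{i\ge i_0}\Big(1+\frac\Lambda{\g_i}\Big)^{-2}f.$$
The operator on the right is bounded on $L^2$, so by density we may take $f=f_0$. Writing $z=\lambda/\g$ and using $\g_i\ge\g$ for $i\ge i_0$, we get
$$1\ge\int\frac{1+\frac baz}{(1+z)^{2m}}d\rho.$$
Since $N_j=\int z(1+z)^{-j}d\rho$ and $1-(1+z)^{-2m}=\sum_{j=1}^{2m}z(1+z)^{-j}$, this is \eqref{N}. \qed

\medskip
\noindent{\sl Proof of Theorem \ref{thm2}(iii).} Let $p\ge4$ and suppose that \eqref{HRp} holds. Here $a=\frac np-2>-2$ and $b=(p-1)(a+2)\ge3a+6$.

If $a\le0$, we use Lemma \ref{lemlin}. Inequality \eqref{lin} becomes $b(1-a)\le a+1$. This is impossible, because $b(1-a)\ge3a+6>a+1$.

If $a>0$, Lemma \ref{lemN} with $m=1$ gives $(b-a)N_2\le aN_1$. The partial fraction expansion of $\Gamma'/\Gamma$ yields
$$\frac d{da}\ln\frac{\Gamma(\frac{a+1}2)}{\Gamma(\frac a2+1)}=-\sum_{j\ge1}\frac{(-1)^{j-1}}{a+j}.$$
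Differentiate the logarithm of \eqref{F} along $a+b=n-2$, where $d\g=(b-a)\,da$. We get
$$\frac{N_2}{N_1}=-\frac{\g F'(\g)}{F(\g)}=ab\sum_{j\ge1}(-1)^{j-1}y_j,\qquad y_j=\frac1{(a+j)(b+j)}.$$
The sequence $(y_j)$ is convex and decreases to zero, so
$$\sum_{j\ge1}(-1)^{j-1}y_j=\frac{y_1}2+\frac12\sum_{j\ge1}(-1)^{j-1}(y_j-y_{j+1})\ge\frac{y_1}2.$$
It follows that $b(b-a)\le2(a+1)(b+1)$. However,
$$b(b-a)-2(a+1)(b+1)=b(b-3a-2)-2a-2\ge4b-2a-2>0,$$
a contradiction. \qed

\medskip
\noindent{\sl Proof of Theorem \ref{thm3}(iii).} Suppose that $C_{k,\ell}\ge K_{k,\ell}$ along a sequence $n\to\infty$. In the notation of Lemma \ref{lemN}, $b/a\to p-1$ and $\g/n\to\infty$.

The functions $F_n(\zeta)=F(\zeta\g)/F(\g)$ are holomorphic for ${\rm Re}\,\zeta>0$, and are bounded there by $\max(1,1/{\rm Re}\,\zeta)$. For $\frac12\le\zeta\le1$, write $\zeta\g=a'b'$ with $a',b'>0$ and $a'+b'=n-2$. Both $a'$ and $b'$ are at least $\zeta\g/(n-2)$, so they tend to infinity. By \eqref{F} and Stirling's formula, $F(\zeta\g)\sim2c_n(\zeta\g)^{-1/2}$.

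By Vitali's theorem, $F_n\to\zeta^{-1/2}$ locally uniformly. Taking derivatives at $\zeta=1$,
$$\frac{N_{j+1}}{N_1}\longrightarrow d_j:=4^{-j}\binom{2j}j.$$
An immediate induction shows that $d_0+\dots+d_j=(2j+1)d_j$. So \eqref{N} gives in the limit $p-1\le4m-1$. This contradicts $p>2(k-\ell+1)=4m$. \qed

\section{Some applications}
\subsection{The range of weights for $1<p\le2$}\label{sect-range}
The sufficient condition (B1) and the necessary condition \eqref{lin} nearly match.

\begin{prop}
Let $n\ge3$, $1<p\le2$ and $\a_0=\frac{(p-1)(n-4p)}{2p-1}$. The inequality
$$\|\D u\|_{p,\a}\ge\frac{n(p-1)+\a}p\,\|\nabla u\|_{p,\a+p},\quad\forall\;u\in\Cc,$$
holds with an optimal constant for $-n(p-1)<\a\le\a_0$. It fails for $\a\ge\a_0+\frac{p(n-1)}{2(n-2)}$, and in particular for $\a\ge\a_0+p$.
\end{prop}

\noindent{\sl Proof.} The constant is $b$, and $\a=\a_0$ corresponds to $b=b_0:=\frac{2(p-1)(n-2)}{2p-1}$. Condition (B1) reads $b\le b_0$, so the first claim is contained in Theorem \ref{thm1}. Condition \eqref{lin} reads $(2p-1)b(b-b_0)\le(p-1)(n-1)$, which is violated for $b\ge b_0+\frac{n-1}{2(n-2)}$. \qed

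\subsection{Gradient fields}
Theorem \ref{thm3}(i) with $(k,\ell)=(3,1)$ is a sharp Rellich inequality for gradient fields. If $1<p<\infty$ and $n\ge p(p+6)$, then every $U=\nabla u$ with $u\in\Cc$ satisfies
$$\|\D U\|_{L^p}\ge\Big(\frac np-1\Big)\Big(n+1-\frac np\Big)\Big\|\frac U{|x|^2}\Big\|_{L^p}.$$
This constant exceeds the scalar constant $(\frac np-2)(n-\frac np)$ of \cite{DH} by exactly $n-1$. For $p=2$, such curl-free improvements are due to Hamamoto-Takahashi \cite{HT}.

\smallskip
Finally, the failure in Theorem \ref{thm2}(iii) disappears in high dimensions if the Laplacian is replaced by the full Hessian, with its Hilbert-Schmidt norm.

\begin{prop}
Let $p\ge2$ and $a=\frac np-2$. Assume that $2(a^2+3a-b)\ge(a-p+2)^2$, which is true for large $n$. Then
$$\|\nabla^2u\|_{L^p}\ge\Big[\Big(\frac np-1\Big)^2+n-1\Big]^{1/2}\Big\|\frac{\nabla u}{|x|}\Big\|_{L^p},\quad\forall\;u\in\Cc,$$
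and the constant is optimal.
\end{prop}

\noindent{\sl Proof.} Let $L^2=(a+1)^2+n-1$, $L>0$, and take $v=u$ in Lemma \ref{lem2}. The hypothesis makes the quadratic form in $(h,\xi)$ in \eqref{hess} nonnegative, so $\la|H|^2-L^2\ra\ge0$. Since $S_p\ge0$,
$$\la|H|^p-L^p\ra\ge\frac p2L^{p-2}\la|H|^2-L^2\ra\ge0,$$
which is the claimed inequality. The hypothesis also forces $a\ne0$, and $|H|\equiv L$ for $v=r^{-a}$. Hence the functions $r^{-a}\eta(\e\ln r)$ show the optimality as $\e\to0$. \qed

\begin{thebibliography}{99}
\bibitem{AGP} S.B. Allan, F. Gesztesy and M.M.H. Pang, Multi-dimensional power-weighted Birman-Hardy-Rellich-type inequalities as consequences of some differential identities, arXiv:2612.43087.
\bibitem{B} W. Beckner, Weighted inequalities and Stein-Weiss potentials, Forum Math. 20 (2008), 587--606.
\bibitem{DA} L. D'Arca, A unified approach to $L^p$ Hardy and Rellich-type inequalities in Euclidean and non-Euclidean settings, arXiv:2401.04504.
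\bibitem{DH} E.B. Davies and A.M. Hinz, Explicit constants for Rellich inequalities in $L_p(\Omega)$, Math. Z. 227 (1998), 511--523.
\bibitem{FS} V. Felli and M. Schneider, Perturbation results of critical elliptic equations of Caffarelli-Kohn-Nirenberg type, J. Differential Equations 191 (2003), 121--142.
\bibitem{HT} N. Hamamoto and F. Takahashi, Sharp Hardy-Leray and Rellich-Leray inequalities for curl-free vector fields, arXiv:1808.09614.
\bibitem{He} I.W. Herbst, Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$, Comm. Math. Phys. 53 (1977), 285--294.
\bibitem{HY} X. Huang and D. Ye, Higher order Hardy-Rellich identities, arXiv preprint, September 2024.
\bibitem{MOW} S. Machihara, T. Ozawa and H. Wadade, Remarks on the Rellich inequality, Math. Z. 286 (2017), 1367--1373.
\bibitem{MSS} G. Metafune, M. Sobajima and C. Spina, Weighted Calder\'on-Zygmund and Rellich inequalities in $L^p$, Math. Ann. 361 (2015), 313--366.
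\bibitem{MS} G. Metafune and C. Spina, An integration by parts formula in Sobolev spaces, Mediterr. J. Math. 5 (2008), 357--369.
\bibitem{Mi} E. Mitidieri, A simple approach to Hardy inequalities, Math. Notes 67 (2000), 479--486.
\bibitem{Mu} R. Musina, Weighted Sobolev spaces of radially symmetric functions, Ann. Mat. Pura Appl. 193 (2014), 1629--1659.
\bibitem{Ng} V.H. Nguyen, The sharp higher order Hardy-Rellich type inequalities on the homogeneous groups, arXiv:1708.09311.
\bibitem{SYZ} Y. Shaimerdenov, N. Yessirkegenov and A. Zhangirbayev, Sharp remainder formulae for general weighted Hardy and Rellich type inequalities for $1<p<\infty$, arXiv:2603.02381.
\bibitem{St} E.M. Stein, Topics in Harmonic Analysis Related to the Littlewood-Paley Theory, Princeton University Press, 1970.
\bibitem{TZ} A. Tertikas and N.B. Zographopoulos, Best constants in the Hardy-Rellich inequalities and related improvements, Adv. Math. 209 (2007), 407--459.
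\end{thebibliography}

\end{document}
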